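\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathcal{D}_{\textup{KL}}}
\newcommand{\chis}{\mathcal{D}_{\chi^2}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of the speedup for $k$-Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a distribution on a finite product space, $k$-Glauber dynamics repeatedly picks $k$ random coordinates and redraws them from their joint conditional law. Lee proved that this chain contracts $\chi^2$-divergence at $\Omega(k)$ times the single-site rate, and proved the analogous bound for KL-divergence under approximate tensorization of entropy. We prove both statements by one short argument, which uses only Jensen's inequality and the tower property of conditional expectation: approximate tensorization passes to every marginal, and averaging over marginals gives the theorem. The argument also replaces $\Omega(k)$ by $k$, which is optimal.
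\end{abstract}

\section{Introduction}

Glauber dynamics is the standard Markov chain for sampling from a distribution $\mu$ on a product of $n$ finite sets. Each of its steps changes one coordinate. With many processors available, one would prefer \emph{$k$-Glauber dynamics}, which redraws a uniformly random set of $k$ coordinates from its conditional law given the others. For this to pay off, one such step should do the work of $k$ single-site steps.

The main theorem of Lee \cite[Theorem 1.1]{Lee24} says that it does, up to a universal constant, with no structural assumption on $\mu$. It is the basis of the parallel samplers for Ising and $p$-spin models in that paper. Its proof encodes $\mu$ as a measure on sets, tensorizes the resulting down operator with that of the Bernoulli--Laplace model, and analyzes a projection of the product. We show that the theorem follows directly from its hypothesis, applied to functions of a subset of the coordinates.

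\subsection{Main results}

Write $P_{\mu,k}$ for the kernel of $k$-Glauber dynamics. The remaining terms are recalled in Section~\ref{s:prelim}.

\begin{thm}[Speedup by a factor of $k$]\label{t:main}
Fix a distribution $\mu$ on a finite product space $\prod_{i=1}^n\Omega_i$, an integer $1\le k\le n$, and a real number $C\ge 1$.
\begin{enumerate}
\item Suppose $P_{\mu,1}$ satisfies a Poincar\'e inequality with constant $Cn$. Then $P_{\mu,k}$ satisfies one with constant $Cn/k$, and for every distribution $\nu\ll\mu$,
\[
\chis(\nu P_{\mu,k}\|\mu)\le\Big(1-\frac{k}{Cn}\Big)\chis(\nu\|\mu).
\]
\item Suppose $\mu$ satisfies $C$-approximate tensorization of entropy. Then for every distribution $\nu\ll\mu$,
\[
\KL(\nu P_{\mu,k}\|\mu)\le\Big(1-\frac{k}{Cn}\Big)\KL(\nu\|\mu).
\]
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Lee24} with all the implicit constants equal to $1$. Remark~\ref{r:sharp} shows that the speedup factor $k$ cannot be improved.

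Either hypothesis says that forgetting one random coordinate out of $n$ removes at least a $\frac1{Cn}$ fraction of the divergence. Suppose that only $j$ coordinates are left. We apply the hypothesis to a density that depends on those $j$ coordinates alone. Forgetting any of the other $n-j$ coordinates does nothing to this density, so the whole loss must come from the $j$ that are left. Forgetting a random one of them therefore removes at least a $\frac1{Cj}$ fraction (Lemma~\ref{l:marg}). Repeating this $k$ times proves the theorem.

The samplers of \cite{Lee24} combine Theorem~\ref{t:main}(2) with model-specific mixing results and implementations of the block update. We do not revisit those applications.

\subsection{Related work}

The closest work is \cite{Lee24}, which contains the only earlier proof for general $\mu$ that we know of. We keep its plan of forgetting the $k$ coordinates one at a time, and replace the estimate for each step. Appendix~\ref{s:comp} compares the two proofs. Lee's theorem has since been used for the Potts model \cite{BGPZ26}, and $k$-Glauber dynamics also underlies the faster $p$-spin sampler of \cite{ADH26}.

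\subsubsection{Marginals of Gibbs samplers}

The idea that integrating out coordinates helps a Gibbs sampler is known in statistics as \emph{collapsing}, and goes back to \cite{Liu94,LWK94}; see \cite{MH26} for recent results on the inheritance of a spectral gap. Leake and Li \cite{LL26} bound the spectral gaps of marginals under hypotheses on two-site conditional laws. They also use the fact that, for a function of the retained sites, the local terms at all other sites vanish. Ascolani, Lavenant and Zanella \cite{ALZ24} prove entropy contraction for the Gibbs sampler and for more general conditional updates when the target is strongly log-concave. One of their tools is that resampling a coordinate minimizes KL-divergence among laws with the given marginal on the other coordinates, which is the form of Jensen's inequality used below. Lemma~\ref{l:marg} is an elementary instance of the collapsing principle. Our contribution is to observe that it is enough for Theorem~\ref{t:main}.

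\subsubsection{Averaging over subsets}

Comparing the average entropies of marginals of consecutive sizes is the method behind Han's inequalities \cite{Han78}. Multiplying one contraction factor per level is standard in the study of down-up walks \cite{CGM19,AL20,CLV21}. In the language of \cite{CLV21}, Theorem~\ref{t:block} says that approximate tensorization \cite{CMT15} implies $k$-uniform block factorization with the same constant. We treat variance and entropy together through $\Phi$-entropies \cite{Cha04}, a possibility also noted in \cite{Lee24}.

\section{Preliminaries}\label{s:prelim}

Throughout, $X\sim\mu$, all functions are defined on the support of $\mu$, and $\langle f,g\rangle=\E[f(X)g(X)]$. We write $\avg_{|S|=j}$ for the average over all $j$-element subsets $S$ of $[n]$, and $S\sm i$ for $S\sm\{i\}$.

\subsection{Markov kernels}

For $S\subseteq[n]$, let
\[
E_Sf(x)=\E[f(X)\mid X_S=x_S].
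\]
This is the Markov kernel that keeps the coordinates in $S$ and redraws the others. It is an orthogonal projection on $L^2(\mu)$, it preserves means, and it has the tower property $E_TE_S=E_T$ for $T\subseteq S$.

\begin{df}
The kernel of \textbf{$k$-Glauber dynamics} is $P_{\mu,k}=\avg_{|S|=n-k}E_S$.
\end{df}

Since $P_{\mu,k}$ is self-adjoint, if $\nu$ has density $f$ with respect to $\mu$, then $\nu P_{\mu,k}$ has density $P_{\mu,k}f$.

\subsection{Functional inequalities}

Let $\Phi$ be a convex function on an interval. For $f$ with values in that interval, put
\[
H(f)=\E\,\Phi(f)-\Phi(\E f).
\]
Jensen's inequality gives
\begin{equation}\label{e:jensen}
0\le H(E_Sf)\le H(f)\qquad\text{for all }S\subseteq[n].
\end{equation}
We need two cases. For $\Phi(t)=t^2$ on $\R$ we have $H=\Var$, and for $\Phi(t)=t\ln t$ on $[0,\infty)$ we have $H=\Ent$. If $\nu$ has density $f$, then $\chis(\nu\|\mu)=\Var(f)$ and $\KL(\nu\|\mu)=\Ent(f)$.

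\begin{df}
The distribution $\mu$ satisfies \textbf{$C$-approximate tensorization} of $H$ if for all $f$,
\begin{equation}\label{e:at}
H(f)\le C\sum_{i=1}^n\big[H(f)-H(E_{[n]\sm i}f)\big].
\end{equation}
\end{df}

For $H=\Ent$, the $i$th summand is the expected entropy of $f$ conditional on $X_{[n]\sm i}$, so this is the usual approximate tensorization of entropy.

\begin{df}
A kernel $P$ that is reversible for $\mu$ satisfies a \textbf{Poincar\'e inequality} with constant $K$ if $\Var(f)\le K\langle f,(I-P)f\rangle$ for all $f$.
\end{df}

Because each $E_S$ is a mean-preserving orthogonal projection,
\begin{equation}\label{e:dirichlet}
\langle f,(I-P_{\mu,k})f\rangle=\Var(f)-\avg_{|S|=n-k}\Var(E_Sf).
\end{equation}
Taking $k=1$, a Poincar\'e inequality for $P_{\mu,1}$ with constant $Cn$ is exactly \eqref{e:at} for $H=\Var$.

\section{One block step is worth $k$ single-site steps}\label{s:proof}

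\subsection{Marginals inherit approximate tensorization}

\begin{lem}\label{l:marg}
If \eqref{e:at} holds, then for all $f$ and all $S\subseteq[n]$,
\[
H(E_Sf)\le C\sum_{i\in S}\big[H(E_Sf)-H(E_{S\sm i}f)\big].
\]
\end{lem}

\begin{proof}
Apply \eqref{e:at} to $g=E_Sf$. If $i\notin S$, then $E_{[n]\sm i}\,g=g$, so the $i$th summand vanishes. If $i\in S$, then the tower property gives $E_{S\sm i}f=E_{S\sm i}\,g=E_{S\sm i}(E_{[n]\sm i}\,g)$, so $H(E_{[n]\sm i}\,g)\ge H(E_{S\sm i}f)$ by \eqref{e:jensen}.
\end{proof}

\subsection{Averaging over marginals}

\begin{thm}\label{t:block}
If \eqref{e:at} holds with $C\ge1$, then for all $f$ and all $1\le k\le n$,
\[
H(P_{\mu,k}f)\le\avg_{|S|=n-k}H(E_Sf)\le\prod_{j=n-k+1}^n\Big(1-\frac1{Cj}\Big)\cdot H(f)\le\Big(1-\frac k{Cn}\Big)H(f).
\]
\end{thm}

\begin{proof}
The first inequality is convexity of $\Phi$, since all the $E_Sf$ have the same mean.

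For the second, let $a_j=\avg_{|S|=j}H(E_Sf)$, so that $a_n=H(f)$. Deleting a uniform element from a uniform $j$-set leaves a uniform $(j-1)$-set. Averaging Lemma~\ref{l:marg} over $|S|=j$ therefore gives $a_j\le Cj(a_j-a_{j-1})$, that is,
\[
a_{j-1}\le\Big(1-\frac1{Cj}\Big)a_j.
\]
Apply this for $j=n,n-1,\dots,n-k+1$.

For the third, the polynomial $p(t)=\prod_{j=n-k+1}^n(1-t/j)$ is convex on $[0,1]$, being a product of nonnegative decreasing affine functions there. It has $p(0)=1$ and, by telescoping, $p(1)=1-\frac kn$. Hence $p(1/C)\le1-\frac{k}{Cn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hypothesis is \eqref{e:at}, with $H=\Var$ in part (1) and $H=\Ent$ in part (2). Both divergence bounds are Theorem~\ref{t:block} applied to the density of $\nu$. For the Poincar\'e inequality, \eqref{e:dirichlet} and Theorem~\ref{t:block} give $\langle f,(I-P_{\mu,k})f\rangle\ge\frac k{Cn}\Var(f)$.
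\end{proof}

\begin{rem}[Sharpness]\label{r:sharp}
Let $\mu$ be uniform on $\{\pm1\}^n$. Like every product measure, it satisfies \eqref{e:at} with $C=1$ for both variance and entropy. For $f(x)=1+x_1$, the function $E_Sf$ equals $f$ if $1\in S$ and is constant otherwise. Thus $\avg_{|S|=n-k}H(E_Sf)=(1-\frac kn)H(f)$. By \eqref{e:dirichlet}, the best Poincar\'e constant of $P_{\mu,k}$ is exactly $n/k$ for every $k$.
\end{rem}

\appendix

\section{Comparison with Lee's proof}\label{s:comp}

Nothing in this appendix is needed for Theorem~\ref{t:main}. We explain where the saving comes from, and show that Lemma~\ref{l:marg} also recovers the more general statement from which Lee deduces the theorem.

Let $\mu_j$ be the law of $(S,X_S)$, where $S$ is a uniform $j$-set independent of $X$. The down operator $D_j$ deletes a uniformly random coordinate from such a pair, so $\mu_jD_j=\mu_{j-1}$. Theorem 3.5 of \cite{Lee24} shows that $D_j$ contracts KL-divergence from $\mu_j$ by the factor $1-\frac1{j(C+1)}$, and $\chi^2$-divergence by the factor $1-\frac1{j(C+(n-j+1)/n)}$, and then multiplies these factors over consecutive levels. The proof has four ingredients:
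\begin{enumerate}
\item a weighted tensorization result for kernels, proved separately for the two divergences;
\item a result on contraction under projection;
\item contraction for the uniform measure on $j$-sets, obtained from log-concavity for matroids and from the Bernoulli--Laplace spectral gap;
\item the identification of a projected product kernel as a lazy version of $D_j$.
\end{enumerate}

That theorem covers every input law, including those under which $S$ is not uniform. In $k$-Glauber dynamics, however, the retained set is always uniform and independent of the configuration. It carries no divergence, so no inequality for it is needed. This is why Section~\ref{s:proof} can work with one set $S$ at a time and omit all four ingredients. For general input laws, only the third has to be added back, and the constant remains $C$.

\begin{pr}
Let $(\mathcal D,H)$ be $(\chis,\Var)$ or $(\KL,\Ent)$, and suppose \eqref{e:at} holds with $C\ge1$. Then for all $1\le j\le n$ and all distributions $\nu\ll\mu_j$,
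\[
\mathcal D(\nu D_j\|\mu_{j-1})\le\Big(1-\frac1{Cj}\Big)\mathcal D(\nu\|\mu_j).
\]
\end{pr}

\begin{proof}
Let $f_S(x_S)$ be the density of $\nu$ with respect to $\mu_j$ at $(S,x_S)$. The density of $\nu D_j$ with respect to $\mu_{j-1}$ is given by $g_T=\avg_{S\supset T,\,|S|=j}E_Tf_S$ for $|T|=j-1$. Let $u_j$ be the uniform law on $j$-sets, and let $\pi$ and $\pi'$ be the laws of the index set under $\nu$ and $\nu D_j$. Their densities with respect to $u_j$ and $u_{j-1}$ are $\E f_S$ and $\E g_T$. By the definition of $H$,
\begin{align*}
\mathcal D(\nu\|\mu_j)&=\mathcal D(\pi\|u_j)+\avg_{|S|=j}H(f_S),\\
\mathcal D(\nu D_j\|\mu_{j-1})&=\mathcal D(\pi'\|u_{j-1})+\avg_{|T|=j-1}H(g_T).
\end{align*}
Both $\Var$ and $\Ent$ are convex functionals. Using this and then Lemma~\ref{l:marg} for $f_S=E_Sf_S$, we get
\[
\avg_{|T|=j-1}H(g_T)\le\avg_{|S|=j}\frac1j\sum_{i\in S}H(E_{S\sm i}f_S)\le\Big(1-\frac1{Cj}\Big)\avg_{|S|=j}H(f_S).
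\]
Since $C\ge1$, it remains to show that
\begin{equation}\label{e:slice}
\mathcal D(\pi'\|u_{j-1})\le\Big(1-\frac1j\Big)\mathcal D(\pi\|u_j).
\end{equation}

For KL-divergence this is the uniform case of \cite[Lemma 11]{CGM19}, and the argument there specializes as follows. List a set drawn from $\pi$ in uniformly random order as $Y_1,\dots,Y_j$. Let $d_t$ be the KL-divergence of the law of $(Y_1,\dots,Y_t)$ from the uniform law on $t$-tuples of distinct elements of $[n]$. Then $d_0=0$, $d_{j-1}=\KL(\pi'\|u_{j-1})$ and $d_j=\KL(\pi\|u_j)$. For $1\le t<j$, the chain rule and exchangeability give
\[
d_{t+1}-2d_t+d_{t-1}=I(Y_t;Y_{t+1}\mid Y_1,\dots,Y_{t-1})+\ln\Big(1-\frac1{n-t+1}\Big),
\]
where $I$ denotes mutual information. Given $Y_1,\dots,Y_{t-1}$, the variables $Y_t$ and $Y_{t+1}$ have the same law on a set of $n-t+1$ points. They always differ, whereas two independent draws from that law differ with probability at most $1-\frac1{n-t+1}$. By data processing, the mutual information is at least $-\ln(1-\frac1{n-t+1})$. Hence the sequence $(d_t)$ is convex, and $d_{j-1}\le(1-\frac1j)d_j$.

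For $\chi^2$-divergence, apply the KL case of \eqref{e:slice} to $(1-\varepsilon)u_j+\varepsilon\pi$, divide by $\varepsilon^2/2$, and let $\varepsilon\to0$.
\end{proof}

\end{document}
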